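# A short proof of the Chen–Han vanishing theorem for the Witten genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Han proved that the Witten genus vanishes on string generalized complete intersections in a product of complex projective spaces, under a bound on the number of equations involving each factor. We give a short, self-contained proof. The hypotheses imply that a polynomial representing $p_1$ annihilates a certain cohomology-valued function of one complex variable, and this alone forces the function to be elliptic. The proof needs the bound for only one factor, and the other factors may be replaced by any closed oriented manifold.

## 1. Introduction

Let $L_1,\dots,L_t$ be complex line bundles on a closed oriented manifold $X$. A *generalized complete intersection* is the zero set $V$ of a smooth section of $L_1\oplus\dots\oplus L_t$ that is transverse to the zero section. It is oriented by its complex normal bundle. We write $\varphi_W(V)$ for its Witten genus [7].

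**Theorem A** (Chen–Han [1, Theorem 1.1]). *Let $X=\mathbb{CP}^{n_1}\times\dots\times\mathbb{CP}^{n_s}$, with hyperplane classes $x_1,\dots,x_s$. Let $c_1(L_p)=\sum_r d_{pr}x_r$ with $d_{pr}\in\mathbb Z$, and let $m_r$ be the number of indices $p$ with $d_{pr}\ne0$. If $m_r+2\le n_r$ for all $r$ and $V$ is string, then $\varphi_W(V)=0$.*

We prove the following stronger statement.

**Theorem B.** *Let $X=\mathbb{CP}^n\times Y$, where $Y$ is any closed oriented manifold. Write $c_1(L_p)=d_px+y_p$, where $x$ is the hyperplane class, $d_p\in\mathbb Z$ and $y_p\in H^2(Y;\mathbb Z)$. Suppose that at most $n-2$ of the $d_p$ are nonzero and that $p_1(V)=0$ in rational cohomology. Then $\varphi_W(V)=0$.*

Theorem A follows by taking $n=n_1$ and $Y=\mathbb{CP}^{n_2}\times\dots\times\mathbb{CP}^{n_s}$ (a point if $s=1$), since a string manifold has $p_1=0$.

### Previous proofs

The case of one projective space and positive degrees is due to Landweber and Stong [4, §6.3]. They identify the genus with the residue of an elliptic function that has only one pole.

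For products, the proof of Chen and Han has three main parts.

1. They prove a numerical criterion: under the bounds on the $m_r$, the manifold $V$ is string exactly when the matrix $D=(d_{pr})$ satisfies $D^{\mathsf T}D=\operatorname{diag}(n_r+1)$.
2. They compute how a quotient of theta functions in $s$ variables transforms under lattice translations, and cancel the resulting factors using the criterion.
3. They apply the global residue theorem for Grothendieck residues on an $s$-dimensional complex torus.

The residue method has been extended to other genera by Chen, Han and Zhang [2], and to toric varieties by Xiao [8]. Han, Li and Lü [3] use iterated one-variable residues to treat certain complete intersections in generalized Bott manifolds.

A second approach uses group actions. Wiemeler [6] proves vanishing in a large class of $\mathrm{Spin}^c$ manifolds with symmetry, by applying vanishing theorems from equivariant index theory. His hypotheses on $w_2$ and $p_1$ are imposed in the ambient manifold, so part 1 is still needed to deduce Theorem A.

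Wiemeler [6, §4] also records that Förster obtained the result for products of projective spaces in 2007, and that Zhou–Zhuang and Zhuang treated products of Grassmannians and flag manifolds. I know these three works only through the accounts in [6] and [8].

### What is new

The proof below dispenses with the numerical criterion, the multivariable transformation formulas and multidimensional residues. It uses no index theory, group actions or modularity.

Freezing all but one variable in the proof of [1] would remove part 3, but would leave parts 1 and 2. The new point is that the equation $p_1(V)=0$ need not be solved for the degrees. We turn it directly into an identity $PF=0$, where $P$ is a polynomial representing $p_1(V)$ and $F$ is a function whose residue computes the genus. Then $F=e^{cP}F$ for every constant $c$, and two choices of $c$ display the two periods of $F$.

Three ideas are borrowed, and each is carried out in full here. The final contour integral is that of Landweber and Stong. The degree count in Step 1 is a one-variable form of an observation in [1, §3]. The Gaussian factor in Step 3 is suggested by the standard fact that multiplying a characteristic series by $e^{cz^2}$ does not change the genus when $p_1=0$ (see [4, 9]). We use that invariance for the whole function $F$, before taking its residue.

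## 2. Notation

The Witten class of a real vector bundle $\xi$ and the Witten genus of $V$ are

$$
W(\xi)=\widehat A(\xi)\,\operatorname{ch}\bigotimes_{j\ge1}S_{q^j}\bigl(\xi\otimes\mathbb C-\mathbb C^{\operatorname{rk}\xi}\bigr),
\qquad
\varphi_W(V)=\int_V W(TV).
$$

Our $q$ is the $q^2$ of [1]. The class $W$ is multiplicative and equals $1$ on trivial bundles. On the real bundle underlying a complex line bundle with first Chern class $u$, the definition gives $W=u/\sigma(u)$, where

$$
\sigma(z)=(e^{z/2}-e^{-z/2})\prod_{j\ge1}\frac{(1-q^je^{z})(1-q^je^{-z})}{(1-q^j)^2}=z+O(z^3).
$$

The product converges locally uniformly for $z\in\mathbb C$ and $|q|<1$, and $\varphi_W(V)$ is a polynomial in its Taylor coefficients in $z$. It therefore suffices to prove vanishing for each fixed $q=e^{-h}$ with $\operatorname{Re}h>0$.

For such $q$, the function $\sigma$ is entire, and its zero set is the lattice $\Lambda=2\pi i\,\mathbb Z+h\,\mathbb Z$. Clearly $\sigma(z+2\pi i)=-\sigma(z)$. Shifting the index in the product gives

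$$
\sigma(z+h)=e^{h/2}\,\frac{1-e^{z}}{1-e^{-z}}\,\sigma(z)=-e^{z+h/2}\,\sigma(z).
$$

In terms of $\sigma_c(z)=e^{-cz^2}\sigma(z)$, these two identities read

$$
\sigma_c(z+\omega)=-\sigma_c(z)
\qquad\text{for }(\omega,c)=(2\pi i,\,0)\text{ and }(\omega,c)=\Bigl(h,\,\frac1{2h}\Bigr).
\tag{1}
$$

Let $R=H^{\mathrm{even}}(Y;\mathbb C)$. This is a finite-dimensional commutative algebra whose elements of positive degree are nilpotent, and

$$
H^{\mathrm{even}}(X;\mathbb C)=R[x]/(x^{n+1}).
$$

For an entire function $f$, a number $w$ and a nilpotent $y\in R$, the value $f(w+y)$ is the finite sum $\sum_k f^{(k)}(w)y^k/k!$. In particular, (1) remains true for such arguments. Residues and integrals of $R$-valued functions are taken coordinatewise.

Finally, let $\iota\colon V\to X$ be the inclusion and $\iota_!$ its Gysin map. We use two textbook facts (see [5] and [4, Chapter 3]). First, as real bundles,

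$$
TV\oplus\iota^*(L_1\oplus\dots\oplus L_t)\oplus\mathbb C\;\cong\;\iota^*\bigl(TY\oplus\mathcal O(1)^{\oplus(n+1)}\bigr).
\tag{2}
$$

Second, $V$ is Poincaré dual to the Euler class, so for $\alpha\in H^*(X;\mathbb C)$,

$$
\iota_!\iota^*\alpha=\alpha\prod_p c_1(L_p),
\qquad
\int_V\iota^*\alpha=\int_X\alpha\prod_p c_1(L_p).
\tag{3}
$$

## 3. Proof of Theorem B

Define polynomials in $R[z]$ by

$$
\ell_p(z)=d_pz+y_p,\qquad
E(z)=\prod_p\ell_p(z),\qquad
P(z)=p_1(Y)+(n+1)z^2-\sum_p\ell_p(z)^2 .
$$

Define also the $R$-valued meromorphic function

$$
F(z)=\frac{\prod_p\sigma(\ell_p(z))}{\sigma(z)^{n+1}},
$$

which is holomorphic outside $\Lambda$.

**Step 1: $PF=0$.** By (2), $p_1(V)=\iota^*P(x)$. Hence (3) gives

$$
P(x)E(x)=\iota_!\,p_1(V)=0\quad\text{in }R[x]/(x^{n+1}).
$$

At most $n-2$ of the $d_p$ are nonzero, so the polynomial $PE$ has degree at most $n$. It is therefore zero in $R[z]$. Since $\sigma(w)/w$ is entire, the numerator of $F$ is a multiple of $E$. Thus

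$$
P(z)F(z)=0\qquad\text{for all }z\notin\Lambda.
\tag{4}
$$

**Step 2: the genus is computed by the residue of $F$.** By (2), (3) and the multiplicativity of $W$,

$$
\varphi_W(V)=\int_X W(TY)\Bigl(\frac{x}{\sigma(x)}\Bigr)^{n+1}\prod_p\sigma(\ell_p(x))
=\int_Y W(TY)\,\operatorname*{Res}_{z=0}F(z).
\tag{5}
$$

The second equality holds because integration over $\mathbb{CP}^n$ extracts the coefficient of $z^n$ from the power series $z^{n+1}F(z)$.

**Step 3: the residue is zero.** Put $a=n+1-\sum_p d_p^2$. For each $z$, the element $P(z)-az^2$ is nilpotent. If $a\neq0$, then $P(z)$ is invertible for $z\ne0$, so $F=0$ by (4) and we are done. We may therefore assume that $a=0$. In particular, $\sum_p d_p\equiv n+1\pmod 2$.

By (4), for every $c\in\mathbb C$,

$$
F(z)=e^{cP(z)}F(z)=e^{c\,p_1(Y)}\,\frac{\prod_p\sigma_c(d_pz+y_p)}{\sigma_c(z)^{n+1}} .
$$

Take either pair $(\omega,c)$ from (1). Replacing $z$ by $z+\omega$ multiplies the right side by $(-1)^{\sum_p d_p-(n+1)}=1$. So $F$ has periods $2\pi i$ and $h$.

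Integrate $F$ around the parallelogram with vertices $\pm\pi i\pm h/2$. Opposite sides cancel, and $0$ is the only point of $\Lambda$ in the closed parallelogram. Hence $\operatorname{Res}_{z=0}F=0$, and (5) gives $\varphi_W(V)=0$. $\qquad\blacksquare$

This proves Theorem B, and with it Theorem A, for degrees of arbitrary sign.

## 4. Remarks on the hypotheses

**An ambient version.** The two hypotheses of Theorem B were used only to obtain $PE=0$ in $R[z]$. Suppose instead that $n\ge2$ and that $p_1(X)=\sum_p c_1(L_p)^2$ in rational cohomology. Then $P(x)=0$ and $\deg P\le2\le n$, so $P=0$ in $R[z]$. The same proof gives $\varphi_W(V)=0$, with no bound on the number of nonzero $d_p$. For the ambient manifolds $\mathbb{CP}^n\times Y$ with $n\ge2$, this recovers the conclusion of [6, Theorem 1.2] without its $\mathrm{Spin}^c$ and $w_2$ assumptions.

**Some bound is needed in Theorem B.** The pullbacks of $n$ general hyperplanes cut out $V=\{\mathrm{pt}\}\times Y$, and $Y$ can be any string manifold, including one with nonzero Witten genus. We do not claim that $n-2$ is the best possible bound.
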